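\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\argmin}{\operatorname*{arg\,min}}
\newcommand{\kmin}{\kappa_{\min}}
\newcommand{\kmax}{\kappa_{\max}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\Pm}{\mathcal{P}_{\mathrm{model}}}
\newcommand{\hth}{\widehat\theta}
\newcommand{\hv}{\widehat v}
\newcommand{\tv}{\widetilde v}
\newcommand{\tb}{\widetilde b}
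\newcommand{\tQ}{\widetilde Q}
\newcommand{\tH}{\widetilde H}
\newcommand{\eps}{\epsilon}

\title{The Lasso with general Gaussian designs\\ via a comparison of densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Celentano, Montanari and Wei proved that, above the Donoho--Tanner phase
transition, the Lasso with correlated Gaussian covariates is described by a
fixed-design model: Lipschitz functions of the estimator concentrate at their
fixed-design expectations, simultaneously over the regularization parameter.
Their proof compares optimal values through the convex Gaussian min-max theorem.

We give a short proof that uses no min-max theorem and computes no optimal
value. After smoothing, the minimizer has an explicit density. The formula for
the mean of a Wishart determinant shows that this density is at most $4\sqrt n$
times the density of the minimizer of Gordon's auxiliary objective. The same
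inequality bounds the speed of the regularization path, and so gives uniformity
in the regularization parameter.

As a by-product, the tail bound $\eps^{-4}e^{-cp\eps^4}$ improves to
$\eps^{-4}e^{-cn\eps^2}$.
\end{abstract}

\section{Introduction}

High-dimensional estimators are often best understood by comparison with a
denoising problem whose noise level is determined self-consistently. The Lasso
is the basic example. We observe
\begin{equation}\label{eq:model}
 y=X\theta^*+\sigma z,
\end{equation}
where the rows of $X\in\R^{n\times p}$ are i.i.d.\ $\N(0,\Sigma)$ and
$z\sim\N(0,I_n)$ is independent of $X$, and we compute
\begin{equation}\label{eq:lasso}
 \hth_\lambda:=\argmin_{\theta\in\R^p}
 \Big\{\frac1{2n}|y-X\theta|^2+\frac{\lambda}{\sqrt n}\|\theta\|_1\Big\}.
\end{equation}

\paragraph{Distribution theory for the Lasso.}
For $\Sigma=I_p$, the limiting behavior of $\hth_\lambda$ was determined by
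Bayati and Montanari \cite{BM12} using approximate message passing. A second
route starts from Gordon's inequality \cite{Gor88}, which is tight for convex
problems \cite{Sto13,TOH15}. Miolane and Montanari \cite{MM21} followed it to
obtain non-asymptotic bounds that are uniform in $\lambda$. Celentano, Montanari
and Wei \cite{CMW} extended the theory to well-conditioned $\Sigma$, for all
sample sizes above the Donoho--Tanner transition. Their main theorem
\cite[Section 4.2]{CMW} is the subject of this paper.

Gordon's inequality concerns optimal values, and much of the proof in \cite{CMW}
serves to turn statements about values into statements about minimizers. One
identifies the limiting value as a saddle point, proves that the auxiliary value
concentrates there, and shows that all near-minimizers are well behaved. For
uniformity in $\lambda$ one adds a restricted singular value bound and a net
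argument. We replace these steps by one inequality between densities.

\paragraph{Densities of minimizers.}
The idea of finding the law of a penalized estimator by changing variables in
its optimality conditions appears in Zhou \cite{Zho14} and, with a random linear
term in the objective as here, in Tian Harris et al.\ \cite{THP16}. It is the
convex case of the Kac--Rice formula. That formula was applied to empirical
risks by Maillard, Ben Arous and Biroli \cite{MBB20} and by Asgari, Montanari
and Saeed \cite{AMS25}. The latter work is the closest in method: it recovers
sharp asymptotics for smooth convex problems by evaluating the Kac--Rice
integral to exponential order with random matrix theory. We never evaluate the
integral. We bound its integrand by that of the auxiliary problem, at every
point and for every $n$ and $p$. We have not found this comparison in the
literature.

\paragraph{Notation.}
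The Euclidean norm is $|\cdot|$. Throughout, $g\sim\N(0,I_p)$ and
$\xi:=g/\sqrt n$. We write $L^2$ for the Hilbert space of square-integrable
$\R^p$-valued functions of $g$, with norm $\|v\|:=(\E|v|^2)^{1/2}$.

\section{A glimpse of the results}

For $\tau,\zeta>0$, the \emph{fixed-design model} and its Lasso estimator are
\begin{equation}\label{eq:fixed}
 y^f:=\Sigma^{1/2}\theta^*+\tau\xi,\qquad
 \hth^f:=\argmin_{\theta\in\R^p}\Big\{\frac\zeta2|y^f-\Sigma^{1/2}\theta|^2
 +\frac\lambda{\sqrt n}\|\theta\|_1\Big\}.
\end{equation}
Put $v^f:=\Sigma^{1/2}(\hth^f-\theta^*)$ and
$\mathsf{df}:=(n/\tau)\,\E\ip{\xi}{v^f}$. The \emph{fixed-point equations} are
\begin{equation}\label{eq:fp}
 \tau^2=\sigma^2+\|v^f\|^2,\qquad \zeta=1-\frac{\mathsf{df}}{n}.
\end{equation}
We will see that they have a unique solution $(\tau^*_\lambda,\zeta^*_\lambda)$.
We write $\hth^f_\lambda$ and $v^f_\lambda$ for the corresponding estimator and
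error, and set $\beta^*_\lambda:=\tau^*_\lambda\zeta^*_\lambda$. Thus
\begin{equation}\label{eq:fp2}
 (\tau_\lambda^*)^2=\sigma^2+\|v^f_\lambda\|^2,\qquad
 \beta_\lambda^*=\tau_\lambda^*-\E\ip{\xi}{v^f_\lambda}.
\end{equation}
The main result says that $\phi(\hth_\lambda)\approx\E\phi(\hth^f_\lambda)$ for
any given Lipschitz $\phi$. Along the way, $\tau^*_\lambda$ is identified with
the root mean square test error and $\beta^*_\lambda$ with the root mean square
residual.

\section{Preliminaries}

\paragraph{Gaussian width.}
For $x\in\{-1,0,1\}^p$ with support $S$, define as in \cite{CMW}
\begin{align*}
 F(v)&:=\ip{x}{\Sigma^{-1/2}v}+\|(\Sigma^{-1/2}v)_{S^c}\|_1,\\
 \mathcal G(x,\Sigma)&:=\sup\big\{p^{-1/2}\,\E\ip{g}{v}:\
 v\in L^2,\ \|v\|\le1,\ \E F(v)\le0\big\}.
\end{align*}
By Cauchy--Schwarz, $0\le\mathcal G(x,\Sigma)\le1$.

\paragraph{Assumptions.}
We work under the hypothesis of \cite{CMW}. Fix finite constants
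$\Pm=(\lmin,\lmax,\kmin,\kmax,\sigma_{\min},\sigma_{\max},\Delta,M)$, with
$M\ge0$, $\Delta\in(0,1)$ and the others positive.
\begin{itemize}
\item[(A1)] We have $\lambda\in\Lambda:=[\lmin,\lmax]$,
$\sigma\in[\sigma_{\min},\sigma_{\max}]$ and
$\kmin I_p\preceq\Sigma\preceq\kmax I_p$. Moreover, some $\bar\theta\in\R^p$
satisfies
\[
 \frac1p\|\theta^*-\bar\theta\|_1\le\frac M{\sqrt n},\qquad
 \frac np\ge\mathcal G(\operatorname{sign}\bar\theta,\Sigma)^2+\Delta .
\]
\end{itemize}
In particular $\|\xi\|^2=p/n\le1/\Delta$. The letters $C,c,c'$ denote positive
constants that depend only on $\Pm$ and may change from line to line.

\paragraph{Standard facts.}
Apart from elementary convex analysis and Stirling's bounds, we use three facts.
\begin{itemize}
\item[(F1)] If $f$ is $\ell$-Lipschitz, then
$\P(|f(\xi)-\E f(\xi)|>t)\le2e^{-nt^2/(2\ell^2)}$ and
$\operatorname{Var}f(\xi)\le\ell^2/n$ \cite[Theorems 5.6 and 3.20]{BLM13}.
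\item[(F2)] If $X$ has a density, then almost surely \eqref{eq:lasso} has a
unique solution for all $y$ and all $\lambda>0$ \cite[Lemmas 3 and 4]{Tib13}.
\item[(F3)] For invertible $\Sigma$ we have $\mathsf{df}=\E\|\hth^f\|_0$
\cite[Theorem 1]{ZHT07}.
\end{itemize}

\section{Main results}

\subsection{Control of the fixed-point parameters}

\begin{lemma}\label{lem:fp}
Assume {\rm(A1)}. For each $\lambda\in\Lambda$, equations \eqref{eq:fp} have
exactly one solution in $(0,\infty)^2$, and
$c\le\beta^*_\lambda\le\tau^*_\lambda\le C$. Moreover,
$\|v^f_\lambda-v^f_{\lambda'}\|\le C|\lambda-\lambda'|$ for all
$\lambda,\lambda'\in\Lambda$.
\end{lemma}

The proof is in Appendix~\ref{sec:fp}.

\subsection{Control of the Lasso estimate}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)}. There are $C,c,c'>0$, depending only on $\Pm$, such that for
every $1$-Lipschitz $\phi:\R^p\to\R$ and every $0<\eps<c'$,
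\begin{equation}\label{eq:main}
 \P\Big(\exists\lambda\in\Lambda:\
 \big|\phi(\hth_\lambda)-\E\phi(\hth^f_\lambda)\big|>\eps\Big)
 \le\frac C{\eps^4}\,e^{-cn\eps^2}.
\end{equation}
The same bound holds for the deviation of
$(\sigma^2+|\Sigma^{1/2}(\hth_\lambda-\theta^*)|^2)^{1/2}$ from $\tau^*_\lambda$,
and for that of $|y-X\hth_\lambda|/\sqrt n$ from $\beta^*_\lambda$.
\end{theorem}

The proof is in Appendix~\ref{sec:main}.

\paragraph{Comparison with earlier results.}
The theorem of \cite{CMW} is \eqref{eq:main} with right-hand side
$C\eps^{-4}e^{-cp\eps^4}$, for $n\ge\sqrt2/\Delta$ and with constants that may
also depend on $n/p$. It follows from Theorem~\ref{thm:main}, because
$n\eps^2\ge\Delta p\eps^4$ for $\eps\le1$. The resulting deviations are of order
$\sqrt{(\log n)/n}$ instead of roughly $p^{-1/4}$. Up to the logarithm, this is
the rate conjectured in \cite[Section 4.2]{CMW}.

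\begin{remark}
Our comparison relies on the squared loss and on the Gaussian noise in
\eqref{eq:model}; Gordon's inequality is more flexible in both respects. We do
not revisit the results of \cite{CMW} on sparsity and debiasing.
\end{remark}

\section{Main proof ingredients}

Write $\theta(v):=\theta^*+\Sigma^{-1/2}v$ and $G:=X\Sigma^{-1/2}$, so that $G$
has i.i.d.\ standard Gaussian entries. Set
\[
 \tau(v):=\sqrt{\sigma^2+|v|^2},\qquad
 h(v):=\frac{\|\theta(v)\|_1-\|\theta^*\|_1}{\sqrt n}.
\]
The function $h$ is convex and $L$-Lipschitz, with $L:=(\Delta\kmin)^{-1/2}$.
Let $\xi_0\sim\N(0,1/n)$ be independent of $\xi$. We compare two convex losses:
\begin{align*}
 Q(v)&:=\tfrac12\,b(v)^2, & b(v)&:=|Gv-\sigma z|/\sqrt n,\\
 \tQ(v)&:=\tfrac12\,\tb(v)_+^2, & \tb(v)&:=\tau(v)-\ip{\xi}{v}-\sigma\xi_0 .
\end{align*}
The Lasso error $\hv_\lambda:=\Sigma^{1/2}(\hth_\lambda-\theta^*)$ minimizes
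$Q+\lambda h$. The function $\tQ+\lambda h$ is Gordon's objective
\cite{Sto13,TOH15}, with the noise treated as one more column of the design.
Finally, \eqref{eq:fixed} says that
\begin{equation}\label{eq:prox}
 v^f=\argmin_{v\in\R^p}\Big\{\frac\zeta2|v-\tau\xi|^2+\lambda h(v)\Big\}.
\end{equation}
Since proximal maps are nonexpansive, $v^f$ is a $\tau$-Lipschitz function of
$\xi$.

\paragraph{Comparison of densities.}
At a fixed point $v$, the gradients of $Q$ and $\tQ$ have the same form. Their
Hessians differ only in that a Wishart matrix is replaced by a multiple of the
identity. This leads to the following inequality.

\begin{lemma}\label{lem:point}
For every $v\in\R^p$, every $p\times p$ matrix $K\succeq0$ and every Borel
function $f\ge0$, with $b,\tb$ and all derivatives evaluated at $v$,
\[
 \E\big[f(b,\nabla Q)\det(K+\nabla^2Q)\big]
 \le4\sqrt n\;\E\big[f(\tb,\nabla\tQ)\det(K+\nabla^2\tQ)\,;\ \tb>0\big].
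\]
\end{lemma}

Integrating over $v$ gives a statement about minimizers.

\begin{proposition}\label{prop:dom}
Let $\psi\in C^2(\R^p)$ satisfy $\nabla^2\psi\succ0$. Let $\eta$ be a random
vector with a density, independent of $(G,z,\xi,\xi_0)$, such that
$\psi-\ip\eta\cdot$ is almost surely coercive. Let $\hv$ and $\tv$ minimize
$Q+\psi-\ip\eta\cdot$ and $\tQ+\psi-\ip\eta\cdot$, and let $H$ and $\tH$ be the
respective Hessians at the minimizers. For a Borel set $B\subseteq\R^p\times\R$,
consider the events
\[
 \mathcal A:=\{(\hv,b(\hv))\in B\},\qquad
 \widetilde{\mathcal A}:=\{(\tv,\tb(\tv))\in B,\ \tb(\tv)>0\}.
\]
Then
\begin{align}
 \P(\mathcal A)&\le4\sqrt n\;\P(\widetilde{\mathcal A}),\label{eq:dom1}\\
 \E\big[p+\tr H^{-1};\mathcal A\big]
 &\le4\sqrt n\;\E\big[p+\tr\tH^{-1};\widetilde{\mathcal A}\big].\label{eq:dom2}
\end{align}
\end{proposition}

Both statements are proved in Appendix~\ref{sec:dom}. Neither uses (A1).

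\paragraph{Control of the Lasso estimate.}
By the fixed-point equations, $v^f_\lambda$ satisfies the optimality condition
for $\tQ+\lambda h$ up to a small error with Gaussian tails. That objective is
locally strongly convex, as observed in \cite{MM21}, so its minimizer is close
to $v^f_\lambda$. Inequality \eqref{eq:dom1} transfers the conclusion to the
Lasso for one $\lambda$. The inverse Hessian bounds the derivative of the
minimizer in $\lambda$, so \eqref{eq:dom2} transfers it to the whole path.

\paragraph{Control of the fixed-point parameters.}
For Lemma~\ref{lem:fp} we keep two ideas of \cite{CMW}. The first is to read
\eqref{eq:fp} as the optimality condition of a convex problem on $L^2$; it goes
back to \cite{MRSY}, and is developed further in \cite{BK23}. The second is to
bound $\zeta$ from below by counting active coordinates. Coercivity of the $L^2$
problem was obtained in \cite{CMW} by bounding Lagrange multipliers, enlarging
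the support and comparing widths. Here it follows from one explicit perturbation
and H\"older's inequality.

\appendix

\section{Preliminaries}

\subsection{A consequence of the width condition}

\begin{lemma}\label{lem:width}
Under {\rm(A1)} there is $c_0>0$, depending only on $\Pm$, such that every
$v\in L^2$ satisfies
\[
 \E\ip\xi v\le(1-c_0)\|v\|\qquad\text{or}\qquad
 \E h(v)\ge c_0\|v\|-2M/\Delta .
\]
\end{lemma}

\begin{proof}
Take $x=\operatorname{sign}\bar\theta$ and $\rho:=(1+\Delta)^{-1/2}$. By (A1),
$\mathcal G^2p/n\le\mathcal G^2/(\mathcal G^2+\Delta)\le\rho^2$. Hence, for
$u\in L^2$,
\begin{equation}\label{eq:w}
 \E\ip\xi u>\rho\|u\|\quad\Longrightarrow\quad\E F(u)>0 .
\end{equation}
Replacing $\theta^*$ by $\bar\theta$ in the definition of $h$ shows that
$h\ge F/\sqrt n-2M/\Delta$. Let $\rho':=(1+\rho)/2$. Since $F$ is positively
homogeneous, it suffices to prove that $\E F(v)\ge c\sqrt n$ whenever $\|v\|=1$
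and $\E\ip\xi v>\rho'$.

Put $w:=\Sigma^{-1/2}v$. For $t\in(0,1)$ define $u:=\Sigma^{1/2}w'$, where
\[
 w'_j:=w_j-t\,x_j|w_j|\quad(j\in S),\qquad w'_j:=(1-t)w_j\quad(j\notin S).
\]
Then $F(u)=F(v)-t\|w\|_1$ and $\|u-v\|\le t\sqrt{\kmax/\kmin}$. Fix $t$ so that
$t\sqrt{\kmax/\kmin}\,(1+\Delta^{-1/2})=\rho'-\rho$. Then
$\E\ip\xi u>\rho\|u\|$, and \eqref{eq:w} gives $\E F(v)>t\,\E\|w\|_1$.

It remains to bound $\E\|w\|_1$ from below. With $a:=\Sigma^{1/2}g$, H\"older's
inequality with exponents $(4,2,4)$ gives
\[
 \frac{\sqrt n}2<\E\ip aw
 \le\big(\E\|a\|_4^4\big)^{1/4}\big(\E\|w\|_1\big)^{1/2}\big(\E|w|^2\big)^{1/4}
 \le Cp^{1/4}\big(\E\|w\|_1\big)^{1/2}.
\]
Therefore $\E\|w\|_1\ge cn/\sqrt p\ge c\sqrt{\Delta n}$.
\end{proof}

\subsection{Stability of approximate minimizers}

The next lemma is used once in $L^2$ and once in $\R^p$. On a real Hilbert space
with norm $|\cdot|$, fix a vector $\xi$ and a scalar $a$, and let
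\[
 T(v):=\sqrt{\sigma^2+|v|^2},\qquad \beta(v):=T(v)-\ip\xi v-a,\qquad
 q(v):=\tfrac12\beta(v)_+^2 .
\]
The function $q$ is convex and differentiable. The second derivative of $T$
along a unit vector is at least $\sigma^2/T^3$. Hence
\begin{equation}\label{eq:q}
 \nabla q(v)=\beta(v)_+\Big(\frac v{T(v)}-\xi\Big),\qquad
 \nabla^2q(v)\succeq\frac{\beta(v)\sigma^2}{T(v)^3}\,I
 \quad\text{where }\beta(v)>0 .
\end{equation}

\begin{lemma}\label{lem:stab}
For every $R\ge1$ there is $C_R<\infty$ with the following property. Suppose
that $\sigma,\beta(v_0)\ge1/R$ and $|\xi|,T(v_0)\le R$. Let $f$ be convex, and
suppose that $s-\nabla q(v_0)\in\partial f(v_0)$ for some $s$ with
$|s|\le1/C_R$. Then every minimizer of $q+f$ lies within distance $C_R|s|$ of
$v_0$.
\end{lemma}

\begin{proof}
On the ball of radius $r:=1/(4R^2)$ about $v_0$ we have $\beta\ge1/(2R)$ and
$T\le2R$, so $\nabla^2q\succeq\alpha I$ with $\alpha:=1/(16R^6)$. For
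$t:=|v-v_0|\le r$ it follows that
\[
 (q+f)(v)-(q+f)(v_0)\ge\alpha t^2/2-|s|t .
\]
If $2|s|/\alpha<r$, the left side is thus positive for $2|s|/\alpha<t\le r$, and
by convexity also for $t>r$. Take $C_R:=4/(\alpha r)$.
\end{proof}

\subsection{The fixed-point equations: proof of Lemma~\ref{lem:fp}}\label{sec:fp}

Use the functions $T,\beta,q$ above on the space $L^2$, with $a=0$, and let
$\mathcal E_\lambda(v):=q(v)+\lambda\E h(v)$.

\paragraph{Existence of a minimizer.}
The two cases of Lemma~\ref{lem:width} give
\[
 \mathcal E_\lambda(v)\ge\min\Big\{\tfrac12c_0^2\|v\|^2-\lambda L\|v\|,\
 \lambda\big(c_0\|v\|-2M/\Delta\big)\Big\},
\]
while $\mathcal E_\lambda(0)=\sigma^2/2$. The continuous convex function
$\mathcal E_\lambda$ is therefore coercive. It has a minimizer, and every
minimizer satisfies $T(v)\le C$.

\paragraph{Minimizers correspond to fixed points.}
Given $v\in L^2$, set $\tau:=T(v)$ and $\zeta:=\beta(v)_+/\tau$. By \eqref{eq:q},
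the functions $q$ and $u\mapsto\frac\zeta2\|u-\tau\xi\|^2$ have the same gradient
at $v$. So $v$ minimizes $\mathcal E_\lambda$ if and only if it minimizes
$u\mapsto\E[\frac\zeta2|u-\tau\xi|^2+\lambda h(u)]$, that is, if and only if it
solves \eqref{eq:prox} for almost every $g$. In that case $\zeta>0$. Indeed,
$\zeta=0$ would force $v$ to be the constant $-\Sigma^{1/2}\theta^*$, for which
$\beta(v)=\tau>0$.

Now \eqref{eq:fp} states exactly that $T(v^f)=\tau$ and $\beta(v^f)=\tau\zeta$.
Hence $(\tau,\zeta)\mapsto v^f$ is a bijection from the solutions of
\eqref{eq:fp} onto the minimizers of $\mathcal E_\lambda$.

\paragraph{Lower bound.}
Let $(\tau,\zeta)$ be a solution. By (F3), $\zeta\le1$. By the optimality
conditions for \eqref{eq:fixed}, the vector $\zeta\Sigma^{1/2}(\tau\xi-v^f)$ has
entries $\pm\lambda/\sqrt n$ on the support of $\hth^f$. Using (F3) and
$\|v^f\|\le\tau$,
\[
 \lambda^2(1-\zeta)=\frac{\lambda^2}n\,\E\|\hth^f\|_0
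 \le\kmax\zeta^2\|\tau\xi-v^f\|^2\le C(\tau\zeta)^2 .
\]
This gives $\tau\zeta\ge c$ if $\zeta\le1/2$. Otherwise $\tau\zeta\ge\sigma/2$.

\paragraph{Uniqueness and continuity.}
Let $v_0$ minimize $\mathcal E_\lambda$, so that
$-\nabla q(v_0)\in\lambda\,\partial(\E h)(v_0)$. By the bounds just proved,
Lemma~\ref{lem:stab} applies with $R\le C$, $f=\lambda'\E h$ and
$s=(1-\lambda'/\lambda)\nabla q(v_0)$, provided $|\lambda-\lambda'|\le c$. It
places every minimizer of $\mathcal E_{\lambda'}$ within $C|\lambda-\lambda'|$ of
$v_0$. The case $\lambda'=\lambda$ gives uniqueness. Subdividing $\Lambda$ gives
the Lipschitz bound for all $\lambda,\lambda'$. \qed

\section{Proofs of main results}

\subsection{Comparison of densities: proofs of Lemma~\ref{lem:point} and
Proposition~\ref{prop:dom}}\label{sec:dom}

\begin{proof}[Proof of Lemma~\ref{lem:point}]
Write $\tau=\tau(v)$, and let $u:=(v,\sigma)/\tau$, a unit vector in $\R^{p+1}$.
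Let $\Pi:=I_{p+1}-uu^\top$. Its upper left $p\times p$ block is
$P:=I_p-vv^\top/\tau^2\succ0$.

\emph{The loss $Q$.} The matrix $A:=[G,-z]$ is standard Gaussian, and
$Gv-\sigma z=\tau Au$. Put $r:=|Au|/\sqrt n$. Choose an orthonormal basis of
$\R^n$ that depends only on $Au$ and starts with $Au/|Au|$. Since $A\Pi$ is
independent of $Au$, the rows of $A$ in this basis are
$\sqrt n\,ru+a_1,\,a_2,\dots,a_n$, where the $a_i$ are i.i.d.\ $\N(0,\Pi)$ and
independent of $r$. Now $\nabla Q$ consists of the first $p$ entries of
$\tau A^\top Au/n$, and $\nabla^2Q$ is the upper left block of $A^\top A/n$.
Therefore
\begin{equation}\label{eq:PO}
 b=\tau r,\qquad\nabla Q=\tau r\,k,\qquad\nabla^2Q=kk^\top+P^{1/2}WP^{1/2},
 \qquad k:=\frac{rv}\tau+\gamma .
\end{equation}
Here $r,\gamma,W$ are independent, $nr^2\sim\chi_n^2$, $\gamma\sim\N(0,P/n)$, and
$nW$ is the Gram matrix of the columns of an $(n-1)\times p$ standard Gaussian
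matrix.

\emph{The loss $\tQ$.} Let $\bar\xi:=(\xi,\xi_0)$. This time put
$r:=1-\ip{\bar\xi}u$, and let $\gamma$ consist of the first $p$ entries of
$-\Pi\bar\xi$. Then $\tb=\tau r$, $\nabla\tb=v/\tau-\xi=rv/\tau+\gamma$ and
$\nabla^2\tb=P/\tau$. So, on the event $r>0$,
\begin{equation}\label{eq:AO}
 \tb=\tau r,\qquad\nabla\tQ=\tau r\,k,\qquad\nabla^2\tQ=kk^\top+rP,
 \qquad k:=\frac{rv}\tau+\gamma .
\end{equation}
Here $r,\gamma$ are independent, $r\sim\N(1,1/n)$, and again
$\gamma\sim\N(0,P/n)$.

\emph{Comparison.} Let $\chi$ and $\nu$ be the densities of $r$ in \eqref{eq:PO}
and \eqref{eq:AO}. Fix $r>0$ and $\gamma$, and put
$K':=P^{-1/2}(K+kk^\top)P^{-1/2}\succeq0$. After cancelling $\det P$, it suffices
to prove
\begin{equation}\label{eq:det}
 \chi(r)\,\E\det(K'+W)\le4\sqrt n\,\nu(r)\det(K'+rI_p).
\end{equation}
The law of $W$ is rotation invariant, so we may take $K'$ diagonal. Expanding in
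principal minors,
\[
 \E\det(K'+W)=\sum_{J\subseteq[p]}\mu_{|J|}\prod_{i\notin J}K'_{ii},\qquad
 \det(K'+rI_p)=\sum_{J\subseteq[p]}r^{|J|}\prod_{i\notin J}K'_{ii},
\]
where $\mu_{|J|}:=\E\det W_{JJ}$. By Gram--Schmidt,
$\mu_j=(n-1)\cdots(n-j)/n^j$, which vanishes for $j\ge n$. For $0\le j<n$, the
inequality $(nr)^i/i!\le e^{nr}$ with $i=n-1-j$ gives
\[
 \mu_j=\frac{(n-1)!}{i!\,n^j}\le\frac{n!}{n^n}\,e^{nr}r^{j+1-n}
 \le e\sqrt n\;e^{n(r-1)}r^{j+1-n}.
\]
Stirling's bound $\Gamma(t)\ge\sqrt{2\pi}\,t^{t-1/2}e^{-t}$ gives
\[
 \chi(r)=\frac{2(n/2)^{n/2}}{\Gamma(n/2)}\,r^{n-1}e^{-nr^2/2}
 \le\sqrt{n/\pi}\;r^{n-1}e^{n(1-r^2)/2}.
\]
Since $\nu(r)=\sqrt{n/(2\pi)}\,e^{-n(r-1)^2/2}$, multiplying the last two
displays yields $\chi(r)\mu_j\le\sqrt2\,e\sqrt n\,\nu(r)r^j$. As $\sqrt2\,e<4$,
inequality \eqref{eq:det} holds term by term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
Let $\varrho$ be the density of $\eta$. Given $(G,z)$, the map $\nabla(Q+\psi)$
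is injective and $C^1$, has positive Jacobian, and sends $\hv$ to $\eta$. By the
change of variables formula, $\hv$ has conditional density
\[
 \varrho\big(\nabla Q(v)+\nabla\psi(v)\big)\,
 \det\big(\nabla^2\psi(v)+\nabla^2Q(v)\big).
\]
Given $(\xi,\xi_0)$, the same formula with $\tQ$ in place of $Q$ is the density
of $\tv$ on the open set $\{\tb>0\}$. Apply Lemma~\ref{lem:point} with
$f(b,s):=\one_B(v,b)\,\varrho(s+\nabla\psi(v))$ and $K:=\nabla^2\psi(v)$, and
integrate over $v$. This is \eqref{eq:dom1}. For \eqref{eq:dom2}, take instead
$K:=\nabla^2\psi(v)+e_je_j^\top$, where $e_j$ is the $j$th coordinate vector, and
sum over $j$ using
\[
 \sum_{j=1}^p\det(H+e_je_j^\top)=(p+\tr H^{-1})\det H\qquad(H\succ0).\qedhere
\]
\end{proof}

\subsection{Control of the auxiliary minimizer}

Fix a $1$-Lipschitz function $\phi$. We track all three quantities of
Theorem~\ref{thm:main} through
\[
 D_\lambda(v,b):=\big|\phi(\theta(v))-\E\phi(\hth^f_\lambda)\big|
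 +|\tau(v)-\tau^*_\lambda|+|b-\beta^*_\lambda| .
\]
By Lemma~\ref{lem:fp} and \eqref{eq:fp2}, this is a $C$-Lipschitz function of
$(\lambda,v,b)$.

\begin{lemma}\label{lem:aux}
Assume {\rm(A1)}. For each $\lambda\in\Lambda$ and $0<\eps<c'$, with probability
at least $1-Ce^{-cn\eps^2}$, every minimizer $\tv$ of $\tQ+\lambda h$ satisfies
$D_\lambda(\tv,\tb(\tv))<\eps$.
\end{lemma}

\begin{proof}
We drop the subscript $\lambda$. Let $0<t\le1$. The nonnegative variables
$\tau(v^f)$, $|\xi+v^f|$ and $|\xi-v^f|$ are $C$-Lipschitz in $\xi$, and their
root mean squares are at most $C$. By (F1), each root mean square is within
$C/\sqrt n$ of the corresponding mean. So, again by (F1), outside an event of
probability $Ce^{-cnt^2}$ all three variables are within $t$ of their root mean
squares, $|\xi_0|\le t$, and $|\phi(\hth^f)-\E\phi(\hth^f)|\le t$. (For
$t\le C/\sqrt n$ this claim is vacuous.) Since
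$4\ip\xi{v^f}=|\xi+v^f|^2-|\xi-v^f|^2$, equations \eqref{eq:fp2} then give
\[
 |\xi|\le C,\qquad D\big(v^f,\tb(v^f)\big)\le Ct .
\]
By \eqref{eq:prox}, $\beta^*(\xi-v^f/\tau^*)\in\lambda\,\partial h(v^f)$. For
$t\le c$ we may therefore apply Lemma~\ref{lem:stab} in $\R^p$, with $q=\tQ$,
$f=\lambda h$, $v_0=v^f$ and
\[
 s=\tb(v^f)\Big(\frac{v^f}{\tau(v^f)}-\xi\Big)
 -\beta^*\Big(\frac{v^f}{\tau^*}-\xi\Big),\qquad|s|\le Ct .
\]
It gives $|\tv-v^f|\le Ct$. As $\tb$ is $(1+|\xi|)$-Lipschitz,
$D(\tv,\tb(\tv))\le Ct$. Take $t=\eps/(2C)$.
\end{proof}

\subsection{Uniform control over $\lambda$: proof of Theorem~\ref{thm:main}}
\label{sec:main}

\paragraph{Smoothing.}
Let $\eta_0$ be uniform on the centered ball of radius $\lmin/(2\sqrt{n\kmax})$,
independent of everything else. For integers $m\ge1$ put $\eta:=\eta_0/m$ and
\[
 h_m(v):=\frac1{\sqrt n}\Big(\sum_{j=1}^p\sqrt{\theta_j(v)^2+m^{-2}}
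 -\|\theta^*\|_1\Big).
\]
This function is smooth, with $\nabla^2h_m\succ0$ and $|\nabla h_m|\le L$, and
$h_m(v)\ge|v|/\sqrt{n\kmax}-2\|\theta^*\|_1/\sqrt n$. Thus the penalties
$\lambda h_m-\ip\eta\cdot$ are coercive uniformly in $m$, and they converge
locally uniformly to $\lambda h$.

Let $\hv^m_\lambda$, $\tv^m_\lambda$, $H$ and $\tH$ be as in
Proposition~\ref{prop:dom}, with $\psi=\lambda h_m$. Both sequences of minimizers
are bounded in $m$, and their limit points minimize $Q+\lambda h$ and
$\tQ+\lambda h$ respectively. By (F2), almost surely
$\hv^m_\lambda\to\hv_\lambda$ for all $\lambda\in\Lambda$. Put
\[
 d_m(\lambda):=D_\lambda\big(\hv^m_\lambda,b(\hv^m_\lambda)\big),\qquad
 \widetilde d_m(\lambda):=D_\lambda\big(\tv^m_\lambda,\tb(\tv^m_\lambda)\big).
\]

\paragraph{Speed of the path.}
By the implicit function theorem, $\lambda\mapsto\hv^m_\lambda$ is $C^1$, with
derivative $\dot v=-H^{-1}\nabla h_m(\hv^m_\lambda)$. Hence
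\[
 |\dot v|\le L\tr H^{-1},\qquad
 |G\dot v|^2/n\le\dot v^\top H\dot v\le L^2\tr H^{-1}.
\]
So $d_m$ is Lipschitz on $\Lambda$, and $|d_m'|\le C(p+\tr H^{-1})$ almost
everywhere. To exceed $2\eps$, the function $d_m$ must either start at or above
$\eps$ or cross the interval $[\eps,2\eps]$. Thus, as in Rice's formula for level
crossings,
\[
 \one\Big\{\max_\Lambda d_m>2\eps\Big\}\le\one\{d_m(\lmin)\ge\eps\}
 +\frac C\eps\int_\Lambda(p+\tr H^{-1})\,
 \one\{\eps\le d_m(\lambda)\le2\eps\}\,d\lambda .
\]

\paragraph{Transfer to the auxiliary problem.}
Take expectations, and apply \eqref{eq:dom1} to the first term and
\eqref{eq:dom2} to the integrand. If $\widetilde d_m(\lambda)\le2\eps$ and
$\eps<c'$, then Lemma~\ref{lem:fp} gives $\tb(\tv^m_\lambda)\ge c$ and
$\tau(\tv^m_\lambda)\le C$. In that case $\tH\succeq cI_p$ by \eqref{eq:q}, so
$p+\tr\tH^{-1}\le Cn$. We obtain
\begin{equation}\label{eq:last}
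 \P\Big(\max_\Lambda d_m>2\eps\Big)
 \le4\sqrt n\,\P\big(\widetilde d_m(\lmin)\ge\eps\big)
 +\frac{Cn^{3/2}}\eps\int_\Lambda\P\big(\widetilde d_m(\lambda)\ge\eps\big)\,
 d\lambda .
\end{equation}

\paragraph{Conclusion.}
Let $m\to\infty$. If $D_\lambda(\hv_\lambda,b(\hv_\lambda))>2\eps$ for some
$\lambda$, then $\max_\Lambda d_m>2\eps$ for all large $m$. If
$\widetilde d_m(\lambda)\ge\eps$ for infinitely many $m$, then some minimizer
$\tv$ of $\tQ+\lambda h$ has $D_\lambda(\tv,\tb(\tv))\ge\eps$, and
Lemma~\ref{lem:aux} bounds the probability of this event. Fatou's lemma on the
left of \eqref{eq:last}, and its reverse form on the right, now give
\[
 \P\Big(\exists\lambda\in\Lambda:\
 D_\lambda\big(\hv_\lambda,b(\hv_\lambda)\big)>2\eps\Big)
 \le\frac{Cn^{3/2}}\eps\,e^{-cn\eps^2}
 =\frac C{\eps^4}\,(n\eps^2)^{3/2}e^{-cn\eps^2}.
\]
The factor $(n\eps^2)^{3/2}$ is absorbed by halving $c$ and enlarging $C$.
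Replacing $\eps$ by $\eps/2$ proves all the claims of Theorem~\ref{thm:main}.
\qed

\end{document}
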